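# The Finite-Inventory Cost of Inventory Shocks in Online Assortment

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online assortment planning with inventory shocks, sold units return after a product-dependent duration, and an adaptive adversary adds new units at arbitrary times. Feng, Niazadeh, and Saberi (2025) showed that batched inventory balancing is $(1-1/e-O(1/\sqrt{c_0}))$-competitive, where $c_0$ is the smallest initial inventory. Without shocks the loss is only $\Theta(1/c_0)$.

We show that the optimal competitive ratio with shocks is $1-1/e-\Theta(\log c_0/c_0)$. The rate is achieved by *Reserve Inventory Balancing*, a deterministic algorithm that uses no batches and is $(1-(ec_0)^{1/c_0}/e)$-competitive. The matching impossibility result holds already for unweighted matching with non-reusable units. We also prove that, for every $c_0$, the optimal ratio is exactly the value of a pricing problem with a single product, and that an inventory-balancing algorithm attains it.

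## 1. Introduction

A platform that sells limited inventory to an unknown stream of consumers must decide when to protect a scarce product. Inventory balancing does this by discounting the price of each product as its stock runs down. With large inventories it achieves the optimal competitive ratio $1-1/e$ for $b$-matching (Kalyanasundaram and Pruhs 2000), AdWords (Mehta et al. 2007), and assortment planning (Golrezaei et al. 2014).

Feng et al. (2025) asked what happens when supply also fluctuates. In their model a sale causes an *endogenous shock*: the unit leaves and comes back after a fixed duration. An adversary also causes *exogenous shocks*, which add any number of new units at any time. Their Batched Inventory Balancing (BIB) algorithm withholds new units until $\gamma$ of them have accumulated, and then balances each batch separately. Withholding costs order $\gamma/c_0$, and small batches cost order $1/\gamma$. With the best tradeoff, their main theorem gives the ratio $1-1/e-\Theta(1/\sqrt{c_0})$. The more general batching reduction of Kang et al. (2025) loses $O(\sqrt{\log c_0/c_0})$.

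Much more is known without exogenous shocks. For matching, the best deterministic ratio is exactly $1-(1+1/c_0)^{-c_0}=1-1/e-\Theta(1/c_0)$. This is due to Kalyanasundaram and Pruhs (2000), and Chowdhury (2026) recently extended it to reusable units. The gap between the two regimes leads to our question.

> *How much do inventory shocks cost the best online algorithm when the initial inventory is finite?*

**Summary of our contributions.** Let $\Gamma^*(c_0)$ be the optimal competitive ratio in the model of Feng et al. (2025). We prove

$$
\frac{\ln c_0-\ln\ln c_0-O(1)}{4e\,c_0}\;\le\;1-\frac1e-\Gamma^*(c_0)\;\le\;\frac{\ln c_0+1+o(1)}{e\,c_0}. \tag{1}
$$

The right inequality comes from a new algorithm, *Reserve Inventory Balancing (RIB)*. It works under the same assumptions as BIB and makes one call to the assortment oracle per consumer (Theorem 1). The left inequality shows that the logarithm is unavoidable (Theorem 3). We also characterize $\Gamma^*(c_0)$ exactly for every $c_0$ (Theorem 2).

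**New analysis framework: shadow pricing & reserves.** As usual in primal–dual analyses, we split the revenue of each sale between the consumer and the product. We call the product's share its *shadow price*. The conditions that these shares must satisfy form a linear feasibility problem about one product, the *Shadow Pricing Problem (SPP)*. Every solution of SPP gives an online algorithm. Conversely, every certificate of infeasibility can be turned into a hard matching instance. Both sides of (1) thus become statements about one product.

RIB solves SPP by holding part of each product's share in a reserve and setting the shadow price as a function of that reserve. New units draw on the reserve, so shocks lower the price gradually. Keeping the reserve costs about $\ln c_0$ units of inventory. For the impossibility result, we interleave shocks with bursts of demand on many scales, and each scale costs a constant number of units.

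Appendix A discusses further related work and the origins of the techniques.

## 2. Preliminaries

**Problem formulation.** We use the model of Feng et al. (2025). Product $i\in[n]$ has a price $r_i\ge0$, an initial inventory $c_i\ge c_0$, and a usage duration $d_i\in\mathbb N\cup\{\infty\}$. A unit sold in period $t$ is available again in period $t+d_i$.

At the start of period $t\in[T]$, the platform receives $\xi_{i,t}\in\mathbb Z_{\ge0}$ new units of each product and observes the choice model $\phi_t$ of the current consumer. It offers a set $S_t\in\mathcal S$ of products that are in stock. The consumer buys at most one of them, choosing $i\in S_t$ with probability $\phi_t(S_t,i)$. We write $s_{i,t}\in\{0,1\}$ for the indicator of this sale, and $C_{i,t}=c_i+\sum_{\tau\le t}\xi_{i,\tau}$.

**Assumption 1 (Weak substitutability).** Removing a product from an assortment does not decrease the choice probability of any other product.

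**Assumption 2 (Downward-closed feasibility).** The family $\mathcal S$ is closed under taking subsets.

A *matching instance* is the special case in which assortments have at most one product and all choice probabilities are $0$ or $1$. Each consumer then simply accepts a set of products.

**Competitive ratio analysis.** The adversary may choose $\phi_t$ and $\{\xi_{i,t}\}_i$ after seeing all earlier offers and purchases. Let $\mathrm{OPT}$ be the expected revenue, on the resulting sequence, of the best policy that knows the sequence in advance but not the consumers' random choices.

**Definition 1.** An online algorithm with revenue $\mathrm{Rev}$ is *$\Gamma$-competitive* if $\mathbb E[\mathrm{Rev}]\ge\Gamma\cdot\mathbb E[\mathrm{OPT}]$ for all product data with $\min_i c_i\ge c_0$, all horizons, and all adversaries. We let $\Gamma^*(c_0)$ be the supremum of such $\Gamma$ over all online algorithms, deterministic or randomized.

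Our guarantees hold in particular on every fixed input sequence. For deterministic algorithms, our impossibility results also hold on fixed sequences.

**Oracle access to an offline assortment solver.** Like BIB, our algorithms use the following oracle.

**Assumption 3.** Given $\hat R\in\mathbb R^n_{\ge0}$, we can find a set $S\in\mathcal S$ that maximizes $\sum_{i\in S}\hat R_i\phi_t(S,i)$.

Throughout, $x^+=\max\{x,0\}$, and quantities indexed by periods $t\le0$ are zero.

## 3. Order-Optimal Algorithm: Reserve Inventory Balancing

### 3.1. An Overview of the RIB Algorithm

A *balancing algorithm* computes a shadow price $g_{i,t}\in[0,1]$ for each product from that product's own shocks and sales. It calls the oracle with $\hat R_i=r_i(1-g_{i,t})$, deletes the products with $g_{i,t}=1$, and offers the rest. By Assumptions 1 and 2, the offered set is still a maximizer.

RIB is a balancing algorithm with shadow prices $g=\alpha(1+y)$, where $y\in[0,\bar y]$ is a *markup*. For $c_0\ge2$, define

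$$
\alpha=\frac{(ec_0)^{1/c_0}}{e}<1,\qquad \bar y=\frac1\alpha-1,
$$

$$
L(y)=\frac1{c_0}+\ln(1+y),\qquad D(y)=(1+y)L(y)-y,\qquad R(y)=\int_0^y\frac{x}{D(x)}\,dx .
$$

Since $D(0)=1/c_0$ and $D'=L>0$, the function $D$ is positive and $R$ is strictly increasing. Let

$$
Y(B)=\begin{cases}R^{-1}(B)&\text{if }0\le B\le R(\bar y),\\ \bar y&\text{if }B>R(\bar y).\end{cases}
$$

Each product keeps a reserve $B$, and its markup is $Y(B)$. A sale at markup $y$ deposits $1+y$ into the reserve. The product also keeps one *account* for each unit received so far. The reserve pays into these accounts, so that each account has received at least the current markup during the last $d_i$ periods. The accounts serve only for bookkeeping, and it does not matter which physical unit is sold.

**Algorithm 1: Reserve Inventory Balancing (RIB).** In each period $t$:

1. For each product $i$ and account $u\in[C_{i,t}]$, compute the recent payments $m_{i,u,t}=\sum_{t-d_i<\tau<t}\delta_{i,u,\tau}$. Payments before an account opens are zero.
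2. For each product $i$, let $B_{i,t}\ge0$ solve
$$
B_{i,t}+\sum_{u\le C_{i,t}}\big(Y(B_{i,t})-m_{i,u,t}\big)^+=B_{i,t-1}+s_{i,t-1}(1+y_{i,t-1}). \tag{2}
$$
3. Set $y_{i,t}=Y(B_{i,t})$, and pay $\delta_{i,u,t}=(y_{i,t}-m_{i,u,t})^+$ into each account $u\le C_{i,t}$.
4. Offer the assortment determined by the shadow prices $g_{i,t}=\alpha(1+y_{i,t})$.

As a function of $B_{i,t}$, the left side of (2) is continuous, strictly increasing, unbounded, and zero at zero. Hence (2) has exactly one solution.

### 3.2. Main Results: Competitive Ratio of RIB and Its Optimality

**Theorem 1.** *For every $c_0\ge2$, the competitive ratio of RIB is at least*

$$
1-\frac{(ec_0)^{1/c_0}}{e}\;=\;1-\frac1e-\frac{\ln c_0+1+o(1)}{e\,c_0}.
$$

To describe the best possible ratio, we isolate what is required of the shadow prices.

**Definition 2 (Shadow Pricing Problem).** Fix an inventory $c\ge1$ and a duration $d\in\mathbb N\cup\{\infty\}$. Given shocks $\xi\in\mathbb Z_{\ge0}^T$, let $C_t=c+\sum_{\tau\le t}\xi_\tau$. A vector $z\in\{0,1\}^T$ is *feasible* if $\sum_{t-d<\tau\le t}z_\tau\le C_t$ for all $t$.

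A *scenario* is a triple $(\xi,s,z)$, of any finite length, in which $s$ and $z$ are both feasible. Its *node* in period $t$ is $v_t=(\xi_1,s_1,\dots,\xi_{t-1},s_{t-1},\xi_t)$. This node is a *stock-out* if $\sum_{t-d<\tau<t}s_\tau=C_t$.

A *pricing rule* is a map $g$ from nodes to $[0,1]$. It is *$\alpha$-valid* if it has the following two properties.

- **(Protection)** $g(v)=1$ at every stock-out $v$.
- **(Coverage)** $\sum_t z_t\,(g(v_t)-\alpha)\le\sum_t s_t\,g(v_t)$ in every scenario.

Let $\alpha^*(c)$ be the infimum of those $\alpha\in[0,1]$ for which an $\alpha$-valid rule exists for every $d$.

Here $s$ represents the sales of the algorithm and $z$ those of the benchmark. The rule $g\equiv1$ is $1$-valid, so $\alpha^*(c)$ is well defined.

**Theorem 2.** *For every $c_0\ge1$, we have $\Gamma^*(c_0)=1-\alpha^*(c_0)$, and a deterministic balancing algorithm attains this ratio. No algorithm does better even on matching instances with unit prices.*

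**Theorem 3.** *For every $c_0\ge1$, the following bounds hold, even on matching instances with unit prices and non-reusable units.*

*(a) For every integer $b\ge2$,*
$$\Gamma^*(c_0)\le 1-\frac1e-\frac{\frac12\ln b-2}{e\,(c_0+b^2)}.$$

*(b)*
$$\Gamma^*(c_0)\le 1-\frac{c_0+1}{c_0(1+1/c_0)^{c_0}+2}.$$

### 3.3. Corollaries and Implications

Theorem 1, together with Theorem 3(a) for $b=\lfloor\sqrt{c_0/\ln c_0}\rfloor$, gives (1).

**Corollary 1.** $\Gamma^*(c_0)=1-1/e-\Theta(\log c_0/c_0)$.

The improvement is visible at moderate inventories. With the exponential penalty and the best batch size, the bound of Feng et al. (2025) is about $0.594$ at $c_0=100$ and $0.620$ at $c_0=1000$. Theorem 1 gives about $0.611$ and $0.629$, and the limit is $0.632$. Theorem 1 is weak for very small $c_0$. The algorithm of Theorem 2 is optimal for every $c_0$, but it is defined by an infinite linear system, and we do not claim that it is efficient.

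Feng et al. (2025) ask whether both the asymptotic and the finite-inventory guarantees of Golrezaei et al. (2014) can be retained under shocks. Their theorem recovers these guarantees as $c_0\to\infty$. Theorem 3(a) shows that no algorithm retains the finite-inventory guarantee $1-1/e-O(1/c_0)$.

Finally, for $c_0\ge2$ we have $(1+1/c_0)^{c_0}>2$, so the bound in Theorem 3(b) is below $1-(1+1/c_0)^{-c_0}$. Exogenous shocks therefore make matching strictly harder at every inventory level $c_0\ge2$. At $c_0=2$, the optimal ratio drops from $5/9$ to at most $7/13$.

## 4. Competitive Ratio Analysis: Proof of Theorem 1

**Overview of the analysis.** Section 4.1 shows that valid pricing rules give competitive algorithms. Section 4.2 shows that the rule of RIB is valid. Coverage holds by design, so the main task is Protection: the markup must reach $\bar y$ before the stock runs out. This rests on a lemma about a single account, proved in Section 4.3.

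### 4.1. Shadow Prices and the Revenue Benchmark

We regard the $c_i-c_0$ extra initial units of product $i$ as part of its first shock. This changes neither the instance nor the behavior of RIB.

**Lemma 1.** *If each product $i$ uses an $\alpha$-valid rule for $(c_0,d_i)$, then the balancing algorithm offers only products that are in stock, and it is $(1-\alpha)$-competitive.*

*Proof.* The first claim follows from Protection by induction on $t$. For the second, let

$$
\lambda_t=\max_{S\in\mathcal S}\sum_{i\in S}r_i(1-g_{i,t})\phi_t(S,i).
$$

The algorithm offers a maximizer, so $\mathbb E[\lambda_t]=\mathbb E[\sum_i r_i(1-g_{i,t})s_{i,t}]$. Therefore

$$
\mathbb E[\mathrm{Rev}]=\mathbb E\Big[\sum_t\lambda_t+\sum_{i,t}r_ig_{i,t}s_{i,t}\Big]. \tag{3}
$$

Now fix a sample path of the algorithm. This fixes the input sequence and all the numbers $g_{i,t}$, $s_{i,t}$ and $\lambda_t$. Run the clairvoyant policy on this sequence with fresh consumer choices, and let $z_{i,t}$ indicate its sales. Each vector $(z_{i,t})_t$ is feasible, so Coverage gives

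$$
(1-\alpha)\sum_{i,t}r_iz_{i,t}\le\sum_{i,t}r_i(1-g_{i,t})z_{i,t}+\sum_{i,t}r_ig_{i,t}s_{i,t}.
$$

Whatever the clairvoyant policy offers in period $t$, the expectation of $\sum_ir_i(1-g_{i,t})z_{i,t}$ over the fresh choices is at most $\lambda_t$. Hence, on every sample path,

$$(1-\alpha)\,\mathrm{OPT}\le\sum_t\lambda_t+\sum_{i,t}r_ig_{i,t}s_{i,t}.$$

Taking expectations and using (3) completes the proof. ∎

### 4.2. Competitive Ratio Analysis of RIB

Fix a product and drop its index. With $\delta_t=\sum_u\delta_{u,t}$, equation (2) reads

$$
B_t-B_{t-1}+\delta_t=s_{t-1}(1+y_{t-1}). \tag{4}
$$

For $y>0$, let $w(y)=L(y)/y$. This function is decreasing, because $1/y$ and $\ln(1+y)/y$ are. By the definition of $D$,

$$
w(y)=\frac{1+D(y)/y}{1+y}>\frac1{1+y}. \tag{5}
$$

Call period $t$ *falling* if $B_t<B_{t-1}$, and *rising* otherwise. In a falling period, (4) gives $\delta_t>0$ and hence $y_t>0$. Define the weights

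$$
\kappa_t=\begin{cases}w(y_t)&\text{if $t$ is falling,}\\ 1/(1+y_t)&\text{if $t$ is rising.}\end{cases}
$$

**Lemma 2.** *Let $1\le t_0\le t_1$ with $t_1-t_0<d$. For every account $u$,*

$$
\sum_{t=t_0+1}^{t_1}\kappa_t\,\delta_{u,t}\le L(\bar y)=1-\frac{\ln c_0}{c_0}.
$$

*Proof of Theorem 1.* By Lemma 1, it suffices to show that the rule $g_t=\alpha(1+y_t)$ is $\alpha$-valid.

[*Step i*] *Checking Coverage.* Fix a scenario $(\xi,s,z)$ of length $T$. We assign the periods with $z_t=1$ to accounts in chronological order. When period $t$ is reached, at most $C_t-1$ such periods lie in $(t-d,t)$. So we can assign $t$ to an account $u\le C_t$ that none of them uses. Periods assigned to the same account are then at least $d$ apart.

If $t$ is assigned to $u$, then

$$y_t\le m_{u,t}+\delta_{u,t}=\sum_{t-d<\tau\le t}\delta_{u,\tau}.$$

No payment appears in two of these sums. Summing (4) over $t$, we get

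$$
\sum_tz_ty_t\le\sum_{t\le T}\delta_t=\sum_{t<T}s_t(1+y_t)-B_T\le\sum_ts_t(1+y_t).
$$

Multiplying by $\alpha$ gives Coverage.

[*Step ii*] *Charging each sale to the reserve and the accounts.* Define the potential $Q(B)=\int_0^Bw(Y(x))\,dx$. For $0\le y\le\bar y$, a change of variables gives

$$
Q(R(y))=\int_0^y\frac{L(x)}{D(x)}\,dx=\ln\big(c_0D(y)\big)<\ln c_0. \tag{6}
$$

The last inequality holds because $L(y)\le L(\bar y)<1$, and so $D(y)<1$. We claim that in every period

$$
s_{t-1}\le Q(B_t)-Q(B_{t-1})+\kappa_t\delta_t. \tag{7}
$$

If $t$ is falling, then

$$
\begin{aligned}
Q(B_{t-1})-Q(B_t)&\overset{(a)}\le w(y_t)(B_{t-1}-B_t)\\
&\overset{(b)}=\kappa_t\delta_t-s_{t-1}w(y_t)(1+y_{t-1})\overset{(c)}\le\kappa_t\delta_t-s_{t-1}.
\end{aligned}
$$

Here (a) holds because $w\circ Y$ is non-increasing, (b) is (4), and (c) follows from $y_{t-1}\ge y_t$ and (5).

Suppose that $t$ is rising. On $(0,R(\bar y))$ we have $Y'=D(Y)/Y$, and beyond $R(\bar y)$ we have $Y'=0$. In both ranges, (5) gives $w(Y)\ge(1+Y')/(1+Y)$. Since $Y\le y_t$ on $[B_{t-1},B_t]$, integrating and using (4) yields

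$$
\begin{aligned}
Q(B_t)-Q(B_{t-1})+\kappa_t\delta_t&\ge\frac{B_t-B_{t-1}+y_t-y_{t-1}+\delta_t}{1+y_t}\\
&=\frac{s_{t-1}(1+y_{t-1})+y_t-y_{t-1}}{1+y_t}\;\ge\; s_{t-1}.
\end{aligned}
$$

The last step uses $y_t\ge y_{t-1}$ and $s_{t-1}\in\{0,1\}$. This proves (7).

[*Step iii*] *Checking Protection.* Suppose that $g_{t_1}<1$. Then $y_{t_1}<\bar y$, so $B_{t_1}=R(y_{t_1})$. Let $t_0=\max\{1,t_1-d+1\}$. The number of units in use at the start of period $t_1$ is

$$
\begin{aligned}
\sum_{t=t_0+1}^{t_1}s_{t-1}&\overset{(a)}\le Q(B_{t_1})+\sum_{u\le C_{t_1}}\sum_{t=t_0+1}^{t_1}\kappa_t\delta_{u,t}\\
&\overset{(b)}<\ln c_0+C_{t_1}\Big(1-\frac{\ln c_0}{c_0}\Big)\overset{(c)}\le C_{t_1}.
\end{aligned}
$$

Here (a) sums (7) and uses $Q\ge0$, (b) follows from (6) and Lemma 2, and (c) holds because $C_{t_1}\ge c_0$. So the node in period $t_1$ is not a stock-out. ∎

### 4.3. The Weighted Payments to One Account

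The total of an account's recent payments is not monotone, since old payments expire. We show that the *average* weight of its payments since $t_0$ is nevertheless at most $w$ of that total.

*Proof of Lemma 2.* Fix $u$, and let $\bar m_t=m_{u,t}+\delta_{u,t}$. This is zero before the account opens, and it equals $\max\{m_{u,t},y_t\}$ afterwards. Also $m_{u,t}\le\bar m_{t-1}$. By induction, $\bar m_t\le\bar y$ for all $t$.

For $t_0\le t\le t_1$, define

$$
P_t=\sum_{\tau=t_0+1}^t\delta_{u,\tau},\qquad K_t=\sum_{\tau=t_0+1}^t\kappa_\tau\delta_{u,\tau}.
$$

None of these payments expires by period $t_1$. Hence $P_{t-1}\le m_{u,t}$ and $P_t\le\bar m_t$ for $t_0<t\le t_1$. We prove by induction that

$$
K_t\le P_t\,w(\bar m_t), \tag{8}
$$

where the right side is read as zero if $P_t=0$. The case $t=t_0$ is trivial. For $t>t_0$, there are four cases. In the last three we have $\delta_{u,t}>0$, and so $\bar m_t=y_t$.

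- *Case 1: $\delta_{u,t}=0$.* Then $K$ and $P$ do not change, and $\bar m_t\le\bar m_{t-1}$. So (8) persists because $w$ is decreasing.

- *Case 2: $\delta_{u,t}>0$ and $P_{t-1}=0$.* Then $K_t=\kappa_tP_t$, and $\kappa_t\le w(y_t)$ by (5).

- *Case 3: $\delta_{u,t}>0$, $P_{t-1}>0$, and $t$ is falling.* The account was open in period $t-1$, so $\bar m_{t-1}\ge y_{t-1}\ge y_t$. Hence $K_{t-1}\le P_{t-1}w(y_t)$. The new payment has weight exactly $w(y_t)$.

- *Case 4: $\delta_{u,t}>0$, $P_{t-1}>0$, and $t$ is rising.* Write $m=m_{u,t}$ and $y=y_t$. Then $0<P_{t-1}\le m<y$, and $K_{t-1}\le P_{t-1}w(m)$ because $m\le\bar m_{t-1}$. Therefore
$$
\begin{aligned}
K_t-P_tw(y)&\le P_{t-1}\big(w(m)-w(y)\big)+(y-m)\Big(\frac1{1+y}-w(y)\Big)\\
&\le m\big(w(m)-w(y)\big)+(y-m)\Big(\frac1{1+y}-w(y)\Big)\\
&=L(m)-L(y)+\frac{y-m}{1+y}\;\le\;0.
\end{aligned}
$$
The last step uses $L'(x)=1/(1+x)\ge1/(1+y)$ on $[m,y]$.

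This proves (8). If $P_{t_1}=0$, then $K_{t_1}=0$. Otherwise $K_{t_1}\le\bar m_{t_1}w(\bar m_{t_1})=L(\bar m_{t_1})\le L(\bar y)$. ∎

## 5. Optimality Analysis: Proofs of Theorems 2 and 3

**Overview of the analysis.** Section 5.1 proves a converse of Lemma 1. It then remains to bound $\alpha$ from below for valid rules with $d=\infty$, which we do in Sections 5.2 and 5.3. In this section $c=c_0$, and $\alpha$ is an arbitrary number in $[0,1]$.

### 5.1. From Infeasibility to Hard Instances

**Lemma 3.** *Suppose that no $\alpha$-valid rule exists for $(c,d)$. Then there is an adversary that forces $\mathrm{Rev}<(1-\alpha)\,\mathrm{OPT}$ on every sample path of every online algorithm. It uses matching instances with unit prices and initial inventories $c$. If $d=\infty$, the units are non-reusable.*

*Proof.* [*Step i*] *A finite certificate.* The rules that satisfy Protection form a compact set in the product topology. Each Coverage constraint is closed and involves finitely many nodes. Hence some finite family of these constraints is already infeasible. Appending periods with $\xi_t=s_t=z_t=0$, we may assume that its scenarios have a common length $T$.

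By the minimax theorem, some convex combination of these constraints is violated, by a fixed positive margin, by every rule that satisfies Protection. By continuity, we may take the coefficients to be rational. Clearing denominators gives a list of $n$ scenarios, with repetitions, whose summed constraint is violated by every such rule.

For a node $v$ of period $t$, let $n_v$ be the number of listed scenarios through $v$. Let $\sigma_v$ of them have $s_t=1$, and let $\zeta_v$ of them have $z_t=1$. Let $\mathcal O$ be the set of stock-outs, and note that $\sigma_v=0$ for $v\in\mathcal O$. Define

$$
\Sigma=\sum_v\sigma_v,\qquad Z=\sum_{v\in\mathcal O}\zeta_v+\sum_{v\notin\mathcal O}\min\{\zeta_v,\sigma_v\}.
$$

Consider the rule with $g(v)=1$ if $v\in\mathcal O$ or $\zeta_v<\sigma_v$, and $g(v)=0$ otherwise. It violates the summed constraint, so

$$
Z-\Sigma=\sum_v(\zeta_v-\sigma_v)g(v)>\alpha\sum_v\zeta_v\ge\alpha Z.
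$$

Thus $\Sigma<(1-\alpha)Z$. We now build an instance with $\mathrm{Rev}\le\Sigma$ and $\mathrm{OPT}\ge Z$.

[*Step ii*] *The instance.* There are $n$ products, each with duration $(2d-1)n$. Time consists of $T$ phases of $2n$ periods each. The consumers described below arrive in the first half of a phase, and all other consumers accept nothing. A unit sold in phase $t$ then returns in the second half of phase $t+d-1$. So durations behave exactly as in Definition 2, with phases in place of periods.

In phase $t$, the adversary labels each product with a node of period $t$, so that exactly $n_v$ products have label $v$. At the start of the phase, each product receives the shock $\xi_t$ in its label. Then each label $v$ is processed as follows.

- If $v\in\mathcal O$, send $\zeta_v$ consumers who accept exactly the products with label $v$.
- If $v\notin\mathcal O$, send $\sigma_v$ consumers. Each accepts exactly the products with label $v$ that have not yet been marked in this phase. After each consumer, mark the product she bought. If she bought nothing, mark any product she accepts.

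This uses at most $\sum_vn_v=n$ consumers in the phase. Extend each label by $s_t=1$ if the product was marked, and by $s_t=0$ otherwise. Every extended label is carried by as many products as listed scenarios. The adversary can therefore append values of $\xi_{t+1}$ so that the counts agree again in phase $t+1$.

[*Step iii*] *The algorithm earns at most $\Sigma$.* Fix a product. Let $A(t)$ and $V(t)$ count its sales and its marks in phases $1,\dots,t$. We show by induction that $A(t)\le V(t)$. If its label in phase $t$ is not a stock-out, it is sold at most once in that phase, and only if it is marked. If the label is a stock-out, then

$$A(t)\le A(t-d)+C_t\le V(t-d)+C_t=V(t).$$

There are $\Sigma$ marks in total, so $\mathrm{Rev}\le\Sigma$.

[*Step iv*] *The benchmark earns at least $Z$.* After phase $T$, pair the products with the listed scenarios so that each final label equals the $(\xi,s)$ of its scenario. Call a product *active* in phase $t$ if its scenario has $z_t=1$. Since $z$ is feasible, the benchmark may sell one unit of each active product in each phase. Exactly $\zeta_v$ products with label $v$ are active.

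If $v\in\mathcal O$, these products serve all $\zeta_v$ consumers. If $v\notin\mathcal O$, each marked active product serves the consumer after whom it was marked. The unmarked active products are accepted by all $\sigma_v$ consumers, so they serve as many of the remaining consumers as possible. This gives $\min\{\zeta_v,\sigma_v\}$ sales. Hence $\mathrm{OPT}\ge Z$. ∎

*Proof of Theorem 2.* For each $\alpha<\alpha^*(c_0)$, Lemma 3 applies with some $d$. So $\Gamma^*(c_0)\le1-\alpha^*(c_0)$.

Now fix $d$. For $\alpha>\alpha^*(c_0)$, the sets of $\alpha$-valid rules are nonempty, compact, and nested. A rule in their intersection is $\alpha^*(c_0)$-valid. By Lemma 1, these rules give a deterministic balancing algorithm with ratio $1-\alpha^*(c_0)$. ∎

### 5.2. Quotes and the Separation at Every Inventory Level

From now on, fix an $\alpha$-valid rule for $(c,\infty)$. By Lemma 3, any lower bound $\alpha\ge\alpha_0$ that holds for all such rules implies $\Gamma^*(c)\le1-\alpha_0$, on the instances named in Theorem 3.

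Consider a history $(\xi,s)$ with $C$ units in total, sold or unsold. Its *quote* is the smallest of the $C$ prices that the rule would post during $C$ further periods without shocks or sales. We build histories from three moves.

- **Add $b$:** append a period with shock $b$ and no sale.
- **Pass:** append the $C$ idle periods.
- **Buy:** if a unit is in stock, append the idle periods up to the first one that attains the quote, and make a sale in that period. Otherwise leave the history unchanged and call the buy *lost*.

By Protection, a lost buy has quote $1$.

Number the units in order of arrival. Suppose that each unit $u$ is assigned to a pass that occurs after its arrival, and let $q(u)$ be the quote of that pass. For each $u$, set $z_t=1$ in the $u$-th period of its pass. This vector $z$ is feasible, so Coverage gives

$$
\sum_u\big(q(u)-\alpha\big)\le(\text{sum of the quotes of all buys})-(\text{number of lost buys}). \tag{9}
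$$

*Proof of Theorem 3(b).* Write $e_c=(1+1/c)^c$. Start with $c$ buys. Let their quotes be $q_0,\dots,q_{c-1}$, and let $G_k=\sum_{j<k}q_j$. Applying (9) to $k$ buys followed by a pass gives $c(q_k-\alpha)\le G_k$. Hence $G_{k+1}+c\alpha\le(1+1/c)(G_k+c\alpha)$, and so $G_c\le c\alpha(e_c-1)$.

After the $c$ buys, pass at quote $1$ and assign all $c$ units to this pass. The slack in (9) is

$$\eta_0=G_c-c(1-\alpha)\le c(\alpha e_c-1).$$

Now repeat the moves "add $1$, buy, pass", assigning each new unit to the pass that follows it. Let $\eta_j\ge0$ be the slack after $j$ repetitions. The quote $q$ of the next buy satisfies $q-\alpha\le\eta_j$, because (9) would also hold if we passed in place of that buy. Thus

$$
\eta_{j+1}=\eta_j+q-(1-\alpha)\le2\eta_j-(1-2\alpha).
$$

It follows that $\eta_j-(1-2\alpha)\le2^j\big(\eta_0-(1-2\alpha)\big)$ for all $j$. Since $\eta_j\ge0$, we must have $\eta_0\ge1-2\alpha$. So $c(\alpha e_c-1)\ge1-2\alpha$, which gives $\alpha\ge(c+1)/(ce_c+2)$. ∎

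### 5.3. The Logarithmic Loss

We construct a random sequence of moves for which the quotes on the two sides of (9) cancel in expectation, whatever the rule. We then count the lost buys.

**The random heights.** Fix an integer $b\ge2$, and let $p=1/b$. The number of rounds $J$ is geometric, with $\Pr[J=j]=p(1-p)^{j-1}$ for $j\ge1$. Independently of $J$, draw i.i.d. *heights* $H_1,H_2,\dots$ with

$$
\Pr[H_j>y]=\bar F(y)=\frac{p}{e^y-1+p}\qquad(y\ge0).
$$

Let $f=-\bar F'$ be their density. Given $J\ge j$, the probability that none of $H_{j+1},\dots,H_J$ exceeds $y$ is

$$
\pi(y)=\frac{p}{p+(1-p)\bar F(y)}=1-(1-p)e^{-y}.
$$

Direct calculation gives

$$
\pi(y)f(y)=\bar F(y),\qquad \pi(y)\bar F(y)=pe^{-y},\qquad \pi(y)\le y+p. \tag{10}
$$

**The rounds.** Round $j$ starts by adding $b$ units, so that $c+jb$ units are present. For each present unit $u$, let $h_{u,j}$ be the largest height of an earlier round in which $u$ was present, or $0$ if there is none. Define

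$$\nu_j(y)=\#\{u\le c+jb:\ h_{u,j}\le y\}.$$

This function is non-decreasing, and $\nu_j\ge b$. Define thresholds $0=a_{j,0}<a_{j,1}<\cdots$ by

$$
\int_{a_{j,k-1}}^{a_{j,k}}\nu_j(y)\bar F(y)\,dy=\bar F(a_{j,k}). \tag{11}
$$

Each threshold exists and is unique, since the left side increases from zero and the right side decreases to zero. The thresholds tend to infinity, since otherwise the left side would tend to zero and the right side would not. They depend only on $H_1,\dots,H_{j-1}$.

After adding the units, round $j$ makes $N_j=\#\{k\ge1:a_{j,k}<H_j\}$ buys and then one pass. Define

$$
\Delta_j=N_j-\int_0^{H_j}\nu_j(y)\,dy=N_j-\sum_{u\le c+jb}(H_j-h_{u,j})^+ .
$$

The next lemma is the source of the logarithm. We prove it after deriving the theorem.

**Lemma 4.** *If $H_j>1$, then $\Delta_j\ge\frac12\ln b-2$.*

*Proof of Theorem 3(a).* Run rounds $1,\dots,J$. Assign each unit $u$ to the pass of the highest round in which it is present, and let $M_u$ be the height of that round. Ties have probability zero. Let $\Lambda$ be the number of lost buys. Write $\mathbb E_j$ for expectation given $H_1,\dots,H_{j-1}$ and the event $J\ge j$.

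[*Step i*] *The quotes cancel.* Summing (11) over $k$ gives

$$
\mathbb E_j[N_j]=\sum_{k\ge1}\bar F(a_{j,k})=\int_0^\infty\nu_j(y)\bar F(y)\,dy,\qquad\text{and so}\qquad\mathbb E_j[\Delta_j]=0. \tag{12}
$$

In particular $\mathbb E_j[N_j]\le(c+jb)\,\mathbb E[H_1]$, so all the expectations below are finite.

Let $q_{j,k}$ be the quote in round $j$ after $k-1$ buys. It is determined by the earlier heights. The $k$-th buy has quote $q_{j,k}$, and it occurs with conditional probability $\bar F(a_{j,k})$.

The pass comes after exactly $k-1$ buys, and so has quote $q_{j,k}$, when $H_j\in(a_{j,k-1},a_{j,k}]$. It receives $\nu_j(H_j)$ units if no later round is higher, and none otherwise. By (10) and (11), the conditional expected number of units assigned to the pass on this event is

$$
\int_{a_{j,k-1}}^{a_{j,k}}\nu_j(y)\pi(y)f(y)\,dy=\bar F(a_{j,k}).
$$

So $q_{j,k}$ has the same expected coefficient on both sides of (9). The expected number of units is $c+b\,\mathbb E[J]=c+b^2$. Taking expectations in (9) therefore gives

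$$
\alpha\,(c+b^2)\ge\mathbb E[\Lambda]. \tag{13}
$$

[*Step ii*] *Counting lost buys.* Let $\rho$ be the last round $j\le J$ with $H_j>1$, or $0$ if there is none. We claim that

$$
\Lambda\ge\sum_{u\le c+Jb}(M_u-1)^++\sum_{j\le\rho}\Delta_j. \tag{14}
$$

If $\rho=0$, the right side is zero. Otherwise, $M_u>1$ holds exactly for the $c+\rho b$ units present in round $\rho$. For each of them, the terms $(H_j-h_{u,j})^+$ over its rounds $j\le\rho$ telescope to $M_u$. Hence

$$\sum_{j\le\rho}N_j=\sum_{u\le c+\rho b}M_u+\sum_{j\le\rho}\Delta_j.$$

At most $c+\rho b$ of these buys succeed, which proves (14).

Given that unit $u$ arrives, (10) gives

$$\Pr[M_u>y]=1-(1-\bar F(y))\pi(y)=e^{-y}.$$

So the first sum in (14) has expectation $(c+b^2)/e$.

For the second sum, condition on $H_1,\dots,H_j$ and $J\ge j$. The event $j\le\rho$ then has probability $1-\pi(1)+\pi(1)\mathbf 1\{H_j>1\}$. By (12), Lemma 4 and (10),

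$$
\begin{aligned}
\mathbb E_j\big[\Delta_j\mathbf 1\{j\le\rho\}\big]&=\pi(1)\,\mathbb E_j\big[\Delta_j\mathbf 1\{H_j>1\}\big]\\
&\ge\pi(1)\bar F(1)\big(\tfrac12\ln b-2\big)=\frac pe\big(\tfrac12\ln b-2\big).
\end{aligned}
$$

Since $\sum_j\Pr[J\ge j]=1/p$, we obtain

$$\mathbb E[\Lambda]\ge\frac{c+b^2+\frac12\ln b-2}{e}.$$

Together with (13), this proves the theorem. ∎

*Proof of Lemma 4.* Drop the index $j$, and write

$$
\ell_k=a_k-a_{k-1},\qquad \mu_k=\frac1{\nu(a_k)},\qquad \varepsilon_k=1-\int_{a_{k-1}}^{a_k}\nu(y)\,dy.
$$

Then $p\ge\mu_0\ge\mu_1\ge\dots>0$.

The density $f=\bar F/\pi$ is decreasing, so $\bar F$ is convex. Its tangent at $a_k$ and (10) give

$$\frac{\bar F(y)}{\bar F(a_k)}\ge1+\frac{a_k-y}{a_k+p}\qquad(0\le y\le a_k).$$

Substituting this into (11), and using $\nu\ge1/\mu_{k-1}$ on $[a_{k-1},a_k]$, we get

$$
2(a_k+p)\,\varepsilon_k\ge\frac{\ell_k^2}{\mu_{k-1}}\ge2\ell_k-\mu_{k-1}. \tag{15}
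$$

In particular $\varepsilon_k>0$. Since $\nu\ge b$, it follows that $\ell_k<p$.

We also have $1-\varepsilon_k\le\ell_k/\mu_k$, and hence $\ell_k\ge\mu_k-p\varepsilon_k$. Applying this to one of the two copies of $\ell_k$ in (15) gives

$$(2a_k+3p)\,\varepsilon_k\ge\ell_k-(\mu_{k-1}-\mu_k).$$

Because $a_k\le y+p$ for $y\in[a_{k-1},a_k]$, we conclude that

$$
\varepsilon_k\ge\int_{a_{k-1}}^{a_k}\frac{dy}{2y+5p}-\frac{\mu_{k-1}-\mu_k}{3p}.
$$

Finally, $a_{N+1}\ge H>1$, so

$$
\begin{aligned}
\Delta\;\ge\; N-\int_0^{a_{N+1}}\nu(y)\,dy&=\sum_{k=1}^{N+1}\varepsilon_k-1\;\ge\;\int_0^1\frac{dy}{2y+5p}-\frac43\\
&\ge\frac12\ln\frac{2b}5-\frac43\;\ge\;\frac12\ln b-2. \qquad\blacksquare
\end{aligned}
$$

## 6. Conclusion

**Summary & takeaways.** Inventory shocks change the finite-inventory loss of online assortment from $\Theta(1/c_0)$ to $\Theta(\log c_0/c_0)$. RIB achieves this order by replacing batches with a reserve. At every inventory level, an optimal algorithm can price each product from that product's own history alone.

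**Open problems & directions.** We have not determined the leading constant. By (1), the coefficient of $\ln c_0/c_0$ lies asymptotically between $1/(4e)$ and $1/e$. Theorem 2 reduces this question to SPP, for which we know no closed-form solution.

Our impossibility results do not cover randomized algorithms against an oblivious adversary, and the best ratio for general choice models in that setting remains open. It would also be interesting to know whether a reserve can improve the rates for stochastic usage durations.

## Appendix A. Further Related Work

The revenue split in Lemma 1 is standard (Buchbinder et al. 2007, Devanur et al. 2013, Golrezaei et al. 2014). Comparing directly with the sample paths of the clairvoyant policy follows the LP-free approach of Goyal et al. (2025). They obtain $1-1/e-O(\sqrt{\log c_0/c_0})$ for stochastic durations without exogenous shocks.

Our accounts are per-unit versions of the sliding-window dual variables used by Delong et al. (2024), Feng et al. (2025), and Chowdhury (2026). In Chowdhury's analysis, the product's share of a sale is divided among its units immediately. RIB delays part of this payment, so that it can reach units that have not yet arrived.

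The marking adversary in Lemma 3 generalizes the hard instance of Kalyanasundaram and Pruhs (2000). Chowdhury (2026) also uses linear programming duality to optimize shadow prices, in his case as functions of the number of busy units. SPP allows prices to depend on the entire history, and Lemma 3 turns any of its dual certificates into a bound on all online algorithms.

Against an oblivious adversary, randomization helps in matching. The ratio $1-1/e$ is achievable with unit inventories, both for non-reusable units (Aggarwal et al. 2011) and for a common usage duration (Cheng 2026). These results do not address general choice models or adaptive adversaries.
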